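\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\centerline{\Large\bf All Stage String Fragmentation Model}
\vglue 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vglue 0.4cm

In the Artru--Mennessier string model, Bowler calculated the heavy quark
fragmentation function after one break. Aithan and Rosenzweig calculated it
after two, found the factor $(1-z)$ favored by the data, and argued
heuristically that the cascade should stop there. We sum the cascade exactly
over all stages. The distribution of $\ln(1/z)$ is that of an explicit
alternating series, from which the moments follow. The completed cascade
gives $f(z)=C(z)(1-z)z^{-X}e^{X-X/z}$, where $X=Bm_0^2$, $B$ is the area law
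constant and $m_0$ is the final heavy meson mass. The function $C$ is
continuous and positive on $[0,1]$, with $C(0)=6$ and $C(1)=3X$. One power of
$(1-z)$ thus appears without any truncation. If the breaking rate is weighted
near threshold by $(m^2-m_0^2)^\gamma$, the power becomes $1+\gamma$. We also
obtain the exact joint distribution of momentum and mass when clusters below
a fixed mass are stable. In that case the zero at $z=1$ is filled in.

\section{Introduction}

A confining flux tube that breaks with constant probability per unit
space-time area is one of the simplest pictures of hadron production
\cite{am}. Bowler \cite{bowler} applied it to heavy quarks and obtained a hard
spectrum whose width falls inversely with the quark mass. His function does
not vanish at $z=1$, and in practice it is multiplied by $(1-z)^\beta$. The
charm fit quoted in \cite{ar} gives $\beta=0.95\pm0.11$. The left-right
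symmetry of the Lund model \cite{lund} allows such a factor but leaves its
power free.

Aithan and Rosenzweig \cite{ar} observed that the heavy cluster made by the
first break can break again. They calculated this second stage and found
exactly one power of $(1-z)$. They reported a second power at the third stage
and expected the pattern to continue. Their explanation of the data therefore
depends on stopping after two breaks. To support this they gave an argument,
which they call only indicative, based on tunneling in a preferred Lorentz
frame.

Heavy quark fragmentation in this model was also studied by Morris
\cite{morris}, and repeated breaking down to a cluster mass cutoff is the
basis of the Caltech-II Monte Carlo \cite{caltech}. For massless ends, spectra
with a fixed set of breaks are calculated in \cite{area}, and the scaling of
an unlimited yo-yo cascade has recently been analyzed in \cite{ip}. Menzo
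\cite{menzo} treats the Lund iteration as a Markov chain in the string mass.
We know of no earlier solution for the momentum of the heavy cluster summed
over all stages.

In this paper we give that solution. Section 2 reduces each stage to one step
of a Markov chain and recovers the results of \cite{bowler,ar}. Section 3 sums
the chain. In Section 4 we show that the sum vanishes linearly at $z=1$, and
find what determines this power. Section 5 treats cascades that end on stable
excited clusters. As in Sections 2 and 3 of \cite{ar}, the string is classical
and lives in one space dimension, light quarks move at the speed of light, and
the initial energy is taken to infinity.

\section{A Single Stage of Fragmentation}

Let $\mu$ be the mass of the heavy quark $Q$, $\alpha$ the string tension, and
$\rho$ the breaking probability per unit area. We put $B=\rho/2\alpha^2$ and
$P^\pm=E\pm P$. A {\em stage} is the interval between two successive crossings
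of $Q$ with a light antiquark. The first stage starts when $Q$ is produced,
moving to the right. The string lies to the left of $Q$ in odd stages and to
its right in even stages. A stage need not contain a break. Pieces of string
that have separated do not interact again.

Consider an odd stage, and measure $y^\pm=\alpha(x^0\pm x^1)$ from the
crossing at which it starts. Then $\rho\,dx^0dx^1=B\,dy^+dy^-$. Initially $Q$
has momentum $p^\pm$ and the antiquark moves to the left with momentum $k^-$.
The cluster has $P^+=p^+$, $P^-=p^-+k^-$ and mass $M^2=P^+P^-$. The quark
follows the hyperbola
\be
(p^+-y^+)(p^-+y^-)=\mu^2 ,
\ee
while the antiquark goes out along $y^+=0$ and returns along $y^-=k^-$. A break
at $(y^+,y^-)$ leaves a heavy cluster with
\be
P'^+=p^+-y^+,\qquad P'^-=p^-+y^-,\qquad m^2=P'^+P'^- .
\ee
The region swept by the string is therefore $P'^+<P^+$, $P'^-<P^-$, $m>\mu$.

It costs nothing to generalize the model slightly. We multiply the breaking
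rate by a Lorentz invariant weight $w(m^2)$, which vanishes below a lightest
cluster mass $m_0\ge\mu$. The model of \cite{am,bowler,ar} is $w=1$,
$m_0=\mu$. Introduce
\be
e^\tau=\frac{M^2}{m_0^2},\qquad e^\sigma=\frac{m^2}{m_0^2},\qquad
e^t=\frac{P^+P'^-}{m_0^2},\qquad X=Bm_0^2 .
\ee
The allowed breaks fill the triangle $0<\sigma<t<\tau$, and
$dy^+dy^-=m_0^2e^\sigma d\sigma\,dt$. Their density is $A''(\sigma)\,d\sigma\,dt$,
where
\be
A''(\sigma)=Xe^\sigma w(m_0^2e^\sigma),\qquad A(0)=A'(0)=0 .
\ee
We assume that $w$ is continuous and positive for $m>m_0$, tends to a positive
constant at large $m$, and behaves as $w_0\sigma^\gamma$ near threshold, with
$\gamma>-1$. For $w=1$,
\be
A(\tau)=X(e^\tau-1-\tau). \label{A}
\ee

The antiquark made at a break travels toward $Q$ at constant $y^-$, that is,
at constant $t$. The first to arrive comes from the break with the smallest
$t$. No other break can prevent this one, because every point in its past has
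smaller $t$. The mean number of breaks below $t$ is $A(t)$. With
$g\equiv e^{-A}$, the stage therefore passes without a break with probability
$g(\tau)$, and otherwise has the distribution
\be
dP=g(t)A''(\sigma)\,d\sigma\,dt,\qquad 0<\sigma<t<\tau . \label{step}
\ee
An even stage is the mirror image, with $+$ and $-$ exchanged. Let $z$ be the
$P^+$ of the cluster divided by the initial $p^+$ of $Q$. A break changes it
according to
\be
\frac{z'}{z}=e^{-(t-\sigma)}\quad\hbox{(odd stage)},\qquad
\frac{z'}{z}=e^{-(\tau-t)}\quad\hbox{(even stage)}. \label{loss}
\ee
The next stage starts with $\sigma$ in place of $\tau$, and sweeps a new region
with independent breaks. Equations (\ref{step}) and (\ref{loss}), started from
$z=1$ and $\tau=\infty$, define the whole cascade.

For $w=1$, one step gives Bowler's function,
\be
f_1(z,m^2)=\frac Bz\,g\!\left(\ln\frac{m^2}{zm_0^2}\right). \label{f1}
\ee
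Two steps, each with a break, give $z=e^{t_2-t_1}$. The integral over $\sigma_1$
is $A'(t_1)-A'(t_2)=X_1(1-z)$, where $X_1=Xe^{t_1}$. Hence
\be
f_2(z,m^2)=B\,\frac{1-z}{z}\int_{Bm^2/z}^\infty dX_1
\left(\frac{X_1^2z}{X^2}\right)^{X}e^{2X-X_1(1+z)} . \label{f2}
\ee
Up to normalization this is Eq.~(3.20), the main result, of \cite{ar}.

The pattern anticipated in \cite{ar} also follows. If each of the first $n$
stages has a break, the weight is $\prod_jg(t_j)A''(\sigma_j)$ on
$t_1>\sigma_1>\dots>t_n>\sigma_n$. Replace each $t_j$ by the exponent
$\delta_j\ge0$ appearing in (\ref{loss}), so that $\sum\delta_j=\ln(1/z)$. This
simplex has measure $[\ln(1/z)]^{n-1}/(n-1)!$. At fixed $\sigma_n>0$ the integral
over the other $\sigma_j$ has a finite positive limit as $z\to1$, by dominated
convergence and $g(t_j)\le g(\sigma_j)$. Thus $f_n\propto(1-z)^{n-1}$ near $z=1$
for every $n$.

\section{All Stage Fragmentation}

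We now let the cascade run to completion. A cluster with $\tau>\delta$ falls
below $\delta$ in the next stage with probability at least $1-g(\delta)$. The
mass therefore decreases to $m_0$ with probability one. The momentum fraction
also decreases, and from now on $z$ denotes its limit.

Fix $N>0$. Let $u(\tau)$ be the average $N$th power of the fraction of its $P^+$
that a cluster finally retains, if it is about to start an odd stage. Let
$v(\tau)$ be the same quantity for an even stage. We want $\av{z^N}=u(\infty)$.
Averaging over one stage gives
\be
u-gv=\int_0^\tau g(t)I(t)\,dt,\qquad
v-gu=\int_0^\tau e^{-N(\tau-t)}g(t)J(t)\,dt, \label{int}
\ee
where
\be
I(t)=\int_0^tA''(\sigma)e^{-N(t-\sigma)}v(\sigma)\,d\sigma,\qquad
J(t)=\int_0^tA''(\sigma)u(\sigma)\,d\sigma . \label{IJ}
\ee
These equations have at most one bounded solution with $u,v\to1$ as
$\tau\to0$. Indeed, iterating them $n$ times writes any such solution as the
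average of $(z_n/z_0)^N$ times $u(\tau_n)$ or $v(\tau_n)$, where the subscript
counts stages. The last factor tends to one as $n\to\infty$. It is therefore
enough to exhibit a solution.

Define
\be
T(\tau)=\tanh\frac{A(\tau)}2,\qquad q(\tau)=\frac{T'}{T}=\frac{A'}{\sinh A},
\ee
and place Poisson points $s_1>s_2>\dots$ on the positive axis with density $q$.
These points are auxiliary and are not the positions of breaks. An interval
$(s,\tau)$ is empty with probability $T(s)/T(\tau)$. It follows that the ratios
$T(s_k)/T(s_{k-1})$, with $T(s_0)\equiv1$, are independent and uniform on
$(0,1)$. Let $\ell_\tau$ be the alternating sum of the points below $\tau$,
beginning with the largest. Then $0<\ell_\tau<\tau$. Put
\be
r(\tau)=T(\tau)\av{e^{-N\ell_\tau}},\qquad
\bar r(\tau)=T(\tau)\av{e^{-N(\tau-\ell_\tau)}} .
\ee
The largest point $s$ below $\tau$ has density $q(s)T(s)/T(\tau)$, and
$\ell_\tau=s-\ell_s$. Consequently $r=\int_0^\tau q\bar r\,ds$ and
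$\bar r=\int_0^\tau e^{-N(\tau-s)}qr\,ds$, or
\be
r'=q\bar r,\qquad \bar r'=-N\bar r+qr . \label{tel}
\ee
These are the equations of a Goldstein--Kac telegraph process \cite{kac} with a
variable reversal rate, a process studied for example in \cite{go}.

We claim that the solution of (\ref{int}) is
\be
u=\frac{r\cosh A+\bar r}{\sinh A},\qquad
v=\frac{\bar r\cosh A+r}{\sinh A}. \label{sol}
\ee
Since $T/\sinh A=1/(1+\cosh A)$, each expression is a weighted average of two
numbers between $e^{-N\tau}$ and $1$. Both are thus bounded and tend to one at
$\tau=0$. Differentiating with the help of (\ref{tel}), we find
\be
u'=-\frac{N\bar r}{\sinh A},\qquad
v'=-\frac{N\bar r\cosh A}{\sinh A},\qquad
v'+Nv=\frac{Nr}{\sinh A}. \label{der}
\ee
The integrals (\ref{IJ}) are then
\be
I=A'v-N\bar r,\qquad J=A'u+Nr ,
\ee
because the right hand sides vanish at $\tau=0$ and, by (\ref{tel}) and
(\ref{der}), obey $I'+NI=A''v$ and $J'=A''u$. Finally, using $g'=-A'g$ and
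$1-g\cosh A=g\sinh A$,
\begin{align}
(u-gv)'&=A'gv-N\bar r\,\frac{1-g\cosh A}{\sinh A}=gI,\nonumber\\
(v-gu)'+N(v-gu)&=A'gu+Nr\,\frac{1-g\cosh A}{\sinh A}=gJ . \label{diff}
\end{align}
Both $u-gv$ and $v-gu$ vanish at $\tau=0$, so (\ref{diff}) integrates to
(\ref{int}). This proves the claim.

Equation (\ref{sol}) describes the decay of a cluster of any mass. Letting
$\tau\to\infty$ gives $\av{z^N}=\av{e^{-N\ell_\infty}}$ for all $N>0$, and the
moments determine a distribution on $[0,1]$. Therefore, as an equality of
distributions,
\be
\boxed{\;\ln\frac1z=\ell\equiv s_1-s_2+s_3-\dots,\qquad
\tanh\frac{A(s_k)}2=U_1U_2\cdots U_k\;} \label{key}
\ee
where the $U_k$ are independent and uniform on $(0,1)$.

Equation (\ref{key}) is the central result of this paper. It includes every
number of breaks and every number of unbroken oscillations between them.
Unlike (\ref{f2}), it accounts for all of the probability. For $w=1$ it depends
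on the single parameter $X$.

The moments of $\ell$ are now elementary. Let $\epsilon(\tau)=\pm1$ according to
whether an even or odd number of points lies above $\tau$. Then
$\ell=\frac12\int_0^\infty(1-\epsilon)\,d\tau$. Poisson statistics give
$\av{\epsilon(\tau)}=T(\tau)^2$, and
$\av{\epsilon(\tau)\epsilon(\tau')}=T(\tau')^2/T(\tau)^2$ for $\tau'<\tau$. Hence
\be
\av{\ell}=\int_0^\infty\frac{d\tau}{1+\cosh A},\qquad
\av{\ell^2}-\av{\ell}^2=2\int_0^\infty d\tau\,\frac{\cosh A}{\sinh^2A}
\int_0^\tau T(\tau')^2d\tau' . \label{mom}
\ee

For $w=1$ and a very heavy quark, $A(s/\sqrt X)\to s^2/2$, and (\ref{key})
becomes
\be
\sqrt X\,(1-z)\;\longrightarrow\;
2\sum_{k\ge1}(-1)^{k-1}\sqrt{{\rm artanh}(U_1\cdots U_k)} .
\ee
The limit can be taken term by term, since the remainder of the series is
bounded by the first omitted term. This is the scaling with inverse mass
expected from \cite{bowler,jr}, now with an explicit scaling distribution. The
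bound $A\ge X\tau^2/2$ allows the same limit in (\ref{mom}), and shows that
$\av{\ell^2}\le\av{s_1^2}=O(1/X)$. Thus
\be
\sqrt X\,\av{1-z}\to\int_0^\infty\frac{ds}{1+\cosh(s^2/2)}
=\sqrt{2\pi}\,(1-2\sqrt2)\,\zeta(-\tfrac12)\simeq0.953 . \label{heavy}
\ee
The first stage alone gives $\sqrt{\pi/8}\simeq0.627$. The later stages are
responsible for about a third of the momentum loss, however heavy the quark.

\section{The Origin of the Factor $(1-z)$}

Since each further break supplies a power of $(1-z)$, one might expect the
completed cascade to vanish faster than any power. We now show that it does
not.

Write $\ell=s_1-\tilde\ell$, where $\tilde\ell=s_2-s_3+\dots$. Given $s_1=s$, the
remaining points are distributed like the full set conditioned to lie below
$s$. Therefore
\be
\Prob(s_1\in ds,\ \tilde\ell\in dx)=q(s)\,ds\;\Prob(\ell\in dx,\ s_1<s).
\label{rec}
\ee
Setting $s=y+x$ gives the density $\psi$ of $\ell$, and with it the
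fragmentation function:
\be
\psi(y)=\av{q(y+\ell)\,\theta(y-\tilde\ell)},\qquad
f(z)=\frac1z\,\psi\!\left(\ln\frac1z\right). \label{psi}
\ee
The distribution of $\tilde\ell$ has no atoms and reaches down to zero, so $\psi$
is continuous and positive for $y>0$.

Put $\nu=\gamma+2>1$ and $\kappa=Xw_0/[\nu(\nu-1)]$. Near threshold
$A\simeq\kappa\tau^\nu$, $T\simeq\kappa\tau^\nu/2$ and $q\simeq\nu/\tau$. Our
assumptions on $w$ also imply $q\le c/\tau$ and $T\le c'\tau^\nu$ for all $\tau$,
with some constants $c,c'$.

We first bound $\Phi(y)=\Prob(\ell\le y)$. Suppose that $\ell\le y$ and
$s_1>Ly$, with $L>1$. Then $s_1-s_2\le y$, $s_2>(L-1)y$, and
$s_3-s_4+\dots\le y$. Applying (\ref{rec}) twice, the probability of this event
is at most
\be
\Phi(y)\int_{(L-1)y}^\infty ds_2\,q(s_2)\int_{s_2}^{s_2+y}ds_1\,q(s_1)
\le\frac{c^2}{L-1}\,\Phi(y).
\ee
Choosing $L=1+2c^2$ gives $\Phi(y)\le T(Ly)+\Phi(y)/2$, so that
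\be
\Phi(y)\le2T(Ly)\le{\rm const}\cdot y^\nu . \label{bound}
\ee

Next condition on $s_1=yx$ in (\ref{psi}):
\be
\frac{\psi(y)}{y^{\nu-1}}=\int_0^\infty dx\;y^{2-\nu}\,T'(yx)\,
\av{q(y+\ell)\,\theta(y-\tilde\ell)}_{s_1=yx}. \label{scale}
\ee
Where the step function is nonzero we have $y+\ell>s_1$, so
$q(y+\ell)\le c/yx$. By (\ref{rec}),
\be
T'(yx)\,\Prob(\tilde\ell<y\mid s_1=yx)\le\frac c{yx}\min\{\Phi(y),T(yx)\}.
\ee
With (\ref{bound}), the integrand of (\ref{scale}) is at most a constant times
$\min(1,x^\nu)/x^2$, for all $y$. This is integrable, and we may let $y\to0$
under the integral.

By (\ref{key}), as $s_1\to0$ the ratio $\tilde\ell/s_1$ tends in distribution to
\be
W=V_1-V_1V_2+V_1V_2V_3-\dots,
\ee
where the $V_k$ are independent with density $\nu V^{\nu-1}$ on $(0,1)$. Thus
$W=V_1(1-W')$, with $W'$ an independent copy of $W$. This relation fixes the
distribution, because iteration multiplies any starting value by
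$\pm V_1\cdots V_n\to0$. The product of independent beta variables with
parameters $(\nu,1)$ and $(\nu+1,\nu)$ is a beta variable with parameters
$(\nu,\nu+1)$. Hence $W$ has the density
\be
\frac{W^{\nu-1}(1-W)^\nu}{b_\nu},\qquad
b_\nu=\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(2\nu+1)} .
\ee
Beta laws of this kind are well known for random recursions \cite{cl} and for
telegraph processes with rate $\nu/\tau$ \cite{go}. Changing variables to
$\lambda=xW$ and $\lambda'=x(1-W)$, we obtain
\begin{align}
\lim_{y\to0}\frac{\psi(y)}{y^{\nu-1}}
&=\frac{\kappa\nu^2}2\int_0^\infty dx\,x^{\nu-1}
\left\langle\frac{\theta(1-xW)}{1+x(1-W)}\right\rangle\nonumber\\
&=\frac{\kappa\nu^2}{2b_\nu}\int_0^\infty\frac{\lambda'^\nu d\lambda'}{1+\lambda'}
\int_0^1\frac{\lambda^{\nu-1}d\lambda}{(\lambda+\lambda')^{\nu+1}}\nonumber\\
&=\frac{\kappa\nu}{2b_\nu}\int_0^\infty
\frac{\lambda'^{\nu-1}d\lambda'}{(1+\lambda')^{\nu+1}}=\frac{\kappa}{2b_\nu}.
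\end{align}
In terms of $z$, the behavior as $z\to1$ is
\be
f(z)\simeq\frac{\Gamma(2a+3)}{2a\,\Gamma(a+2)^2}\;w_0Bm_0^2\,(1-z)^a,
\qquad a=1+\gamma . \label{a}
\ee
Both the power and its coefficient are fixed by the breaking rate at
threshold. For a constant rate,
\be
f(z)\simeq3Bm_0^2\,(1-z). \label{lin}
\ee

There is no conflict with $f_n\propto(1-z)^{n-1}$, which holds at a fixed mass
above threshold. To end with $1-z<\varepsilon$, it is enough that the first
break have both $t-\sigma$ and $\sigma$ of order $\varepsilon$. The cluster then
has too little string left to lose much more momentum, however often it
breaks. For a constant rate such a first break has probability of order
$X\varepsilon^2$, which corresponds to a linear density.

The slope at $z=1$ also determines the opposite end of the spectrum. Take
$w=1$, let $y$ be large, and put $\Lambda=A'(y)$. We have $q=2A'g/(1-g^2)$, $A$ is
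convex, and $A''/A'\le2$ beyond $\ln2$. It follows that
\be
\frac{q(y+x)}{q(y)}\le e^{-(\Lambda-2)x},\qquad
\frac{q(y+x/\Lambda)}{q(y)}\to e^{-x}\quad(y\to\infty).
\ee
Equation (\ref{lin}) and the bound $\psi(x)\le c/x$ imply
$\psi(x)\le{\rm const}\cdot x$ for all $x$. Dominated convergence then gives
\be
\frac{\Lambda^2\av{q(y+\ell)}}{q(y)}
=\int_0^\infty\Lambda\,\psi(x/\Lambda)\,\frac{q(y+x/\Lambda)}{q(y)}\,dx
\;\to\;3X .
\ee
The step function in (\ref{psi}) matters only if $s_1>y$. Omitting it changes
$\psi$ by at most $q(y)[1-T(y)]\le2q(y)g(y)$, which is negligible compared with
$q/\Lambda^2$. Hence $\psi(y)\simeq3Xq/\Lambda^2\simeq6e^{-y}g(y)$, that is,
$f(z)\simeq6z^{-X}e^{X-X/z}$ as $z\to0$. Combining the two ends,
\be
\boxed{\;f(z)=C(z)\,(1-z)\,z^{-X}e^{X-X/z},\qquad C(0)=6,\quad C(1)=3X\;}
\label{form}
\ee
where $C$ is continuous and positive on the closed interval $[0,1]$. Its
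values in the interior are given by (\ref{psi}).

The modified Bowler function used in fits is proportional to
\be
(1-z)^\beta\,z^{-1-B\mu^2}e^{-Bm^2/z}.
\ee
Apart from the bounded factor $C$, Eq.~(\ref{form}) has this form with $m=m_0$
and $\beta=1$, and with the power $1+B\mu^2$ replaced by $Bm_0^2$. For the charm
values of \cite{ar}, $B=0.65~{\rm GeV}^{-2}$ and $\mu=1.5$ GeV, and with
$m_0=1.869$ GeV, these two powers are $2.46$ and $2.27$. The end values of $C$
are then $6$ and $6.8$.

\section{Finite Light Quark Mass and Stable Excited States}

A cluster containing an antiquark of mass $m_q$ cannot be lighter than
$\mu+m_q$. This condition is Lorentz invariant, and is imposed in our formulas
by choosing $m_0=\mu+m_q$. The quark mass $\mu$ then drops out, and the cascade
ends on a state of mass $m_0$, which can be identified with the lightest heavy
meson. This accounts for the threshold only. It does not include the
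curvature of the world lines of massive light quarks.

One may prefer to stop earlier, by declaring all clusters below a mass $m_c$ to
be stable, as in \cite{caltech}. This problem can be solved as well. Put
$\tau_c=\ln(m_c^2/m_0^2)>0$. Let $F(N,\sigma)\,d\sigma$ be the average of $z^N$
restricted to final masses in $d\sigma$, where $z$ now refers to the stable
cluster.

Include in the definitions of $u$ and $v$ a bounded function $h$ of the final
$\sigma$, so that $u(\infty)=\int_0^{\tau_c}Fh\,d\sigma$. Equations (\ref{int})
and (\ref{IJ}) still hold for $\tau>\tau_c$, provided that we set $u=v=h$ below
$\tau_c$ in (\ref{IJ}). Define
\be
\xi=I-(A'+N)v,\qquad\eta=J-(A'-N)u .
\ee
Differentiating (\ref{int}) and (\ref{IJ}) above $\tau_c$ gives
\begin{align}
u'&=g\,(\xi+v'+Nv), & \xi'+N\xi&=-(A'+N)(v'+Nv),\nonumber\\
v'+Nv&=g\,(\eta+u'), & \eta'&=-(A'-N)u' . \label{four}
\end{align}
By the two equations on the left,
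\be
\phi\equiv\xi+g\eta=2u'\sinh A,\qquad\chi\equiv\eta+g\xi=2(v'+Nv)\sinh A .
\ee
The two on the right then give
\be
\phi'=-N\phi-q\chi,\qquad\chi'=-q\phi,\qquad(g\xi-\eta)'=-2Nu' . \label{cons}
\ee

To integrate these, we use the series
\begin{align}
G_0(\tau)&=1+\sum_{k=2,4,\dots}\int_{s_1>\dots>s_k>\tau}
e^{-N(s_1-s_2+\dots-s_k)}\prod_{j=1}^kq(s_j)\,ds_j ,\nonumber\\
G_1(\tau)&=\sum_{k=1,3,\dots}\int_{s_1>\dots>s_k>\tau}
e^{-N(s_1-s_2+\dots+s_k-\tau)}\prod_{j=1}^kq(s_j)\,ds_j .
\end{align}
The $k$th term is at most $|\ln T(\tau)|^k/k!$, so both converge. They obey
$G_0'=-qG_1$ and $G_1'=NG_1-qG_0$. By (\ref{cons}), the two combinations
$G_0\chi-G_1\phi$ and $2Nu+g\xi-\eta$ are independent of $\tau$. Their sum is
$2N(u+K_o\xi+K_e\eta)$, where
\be
K_o=\frac{g(1+G_0)-G_1}{2N},\qquad K_e=\frac{G_0-1-gG_1}{2N}.
\ee
At large $\tau$ the $K$'s are $O(g)$, while $\xi$ and $\eta$ are $O(A')$. The
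constant is therefore $2Nu(\infty)$. Define $n_o$ and $n_e$ by
\be
n_o-gn_e=1-(A'-N)K_e,\qquad n_e-gn_o=-(A'+N)K_o .
\ee
The conservation law then reads
\be
u(\infty)=n_o(u-gv)+n_e(v-gu)+K_oI+K_eJ .
\ee
Just above $\tau_c$, all four terms are given by (\ref{int}) and (\ref{IJ}) as
integrals of $h$. The coefficient of $h(\sigma)$ is
\be
\begin{split}
F(N,\sigma)=A''(\sigma)\Big\{&K_oe^{-N(\tau_c-\sigma)}+K_e\\
&+\int_\sigma^{\tau_c}g(t)\big[n_oe^{-N(t-\sigma)}+n_ee^{-N(\tau_c-t)}\big]dt\Big\},
\end{split}\label{F}
\ee
with $K_o,K_e,n_o,n_e$ evaluated at $\tau_c$. This is the joint distribution of
momentum and mass, summed over all stages. As $\tau_c\to\infty$ it reduces to
the moments of Bowler's first stage function, as it must.

The mass spectrum is simpler. At $N=0$ we have $u=v$, and (\ref{four}) reduces
to $(1-g)u'=g\eta$ and $\eta'=-A'u'$. Thus $(1-g)\eta$ is constant, and
$u(\infty)=u+K\eta$ at $\tau_c$, where
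\be
K=[1-g(\tau_c)]\int_{\tau_c}^\infty\frac{dt}{4\sinh^2[A(t)/2]} .
\ee
Inserting (\ref{int}) and (\ref{IJ}) as before,
\be
\frac{dP}{dm^2}=Bw(m^2)\left[K+\frac{1-A'(\tau_c)K}{1-g(\tau_c)}
\int_\sigma^{\tau_c}g(t)\,dt\right],\qquad m_0<m<m_c .
\ee

Early stopping changes the endpoint. A cluster made below $m_c$ by the first
break is never degraded. For $w=1$ the stopped distribution is therefore at
least as large as (\ref{f1}) for every $m<m_c$, and does not vanish at $z=1$.
The same holds for any rule that makes a cluster stable with a nonzero
probability depending only on its mass. No such rule can select the second
stage alone.

The size of this effect is controlled by $\tau_c$. By (\ref{loss}), no stage
lowers $\ln z$ by more than it lowers $\tau$. Continuing a stopped cascade to
completion thus lowers $\ln z$ by at most $\tau_c$, and the stopped distribution
satisfies
\be
\Phi(y)\le\Prob\big(\ln(1/z)\le y\big)\le\Phi(y+\tau_c).
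\ee
It approaches that of Section 3 as $m_c\to m_0$, and the zero at $z=1$ is
smeared over a range of at most $\tau_c$ in $\ln z$.

\section{Conclusions}

The factor $(1-z)$ in heavy quark fragmentation was traced in \cite{ar} to a
second string break, at the price of assuming that there is no third. We have
removed this assumption by solving the model to all stages. The completed
cascade is the alternating series (\ref{key}). Its fragmentation function has
the modified Bowler shape up to a bounded factor, and vanishes at $z=1$ with
exactly one power of $(1-z)$ and slope $3Bm_0^2$. No stage and no Lorentz frame
is singled out.

The solution also shows what the power depends on. It is one because the
breaking rate is constant down to threshold, and it becomes $1+\gamma$ when the
rate has threshold exponent $\gamma$. If a band of excited clusters is stable,
the distribution is given by (\ref{F}) and the zero is filled in.

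These results are exact within the classical string model in one space
dimension. Gluon radiation, transverse momentum and spin are not included, and
we have made no fit to data. Such a fit could use (\ref{key}) directly, since
it generates the final momentum fraction from uniform random numbers without
following any string.

\end{document}
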